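\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\arrows}{\longrightarrow}
\newcommand{\Arrow}{\mathcal{A}\mathit{rrow}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\case}[1]{\medskip\noindent\textbf{CASE #1.}}

\title{A short proof of the classification of unavoidable rainbow induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ have $k$ vertices. Axenovich and Martin described the graphs $G$ in which every vertex-coloring with exactly $k$ colors produces a rainbow induced copy of $H$, leaving open only one complementary pair of graphs $H$. We give a short proof of their theorem. When $H$ and its complement are connected, an observation about replacing a vertex of maximum degree shows that a host with at least $k+2$ vertices is regular and has exactly $k+2$ vertices. When $H$ is disconnected, we count components and leaves. The only results quoted without proof are classical facts about Moore graphs.
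\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a graph is a partition of its vertices into $k$ nonempty color classes. A subgraph is \emph{rainbow} if no two of its vertices share a color. For every graph $H$ there are hosts whose colorings with a fixed number of colors always contain a monochromatic induced $H$; see Brown and R\"odl \cite{BR}. There are also hosts whose colorings always contain a monochromatic or a rainbow induced $H$; see Eaton and R\"odl \cite{ER}. Forcing a rainbow induced $H$ is much more restrictive.

\begin{definition}
Let $H$ have $k\geq 2$ vertices and let $G$ have at least $k$. We write $G\arrows H$ if every $k$-coloring of $G$ has a rainbow induced subgraph isomorphic to $H$. Let $\Arrow(H)$ be the class of such graphs $G$ with more than $k$ vertices, and let $f(H)=\sup\{|V(G)|:G\arrows H\}$.
\end{definition}

Axenovich \cite{A} found the graphs with $f(H)=\infty$ and proved that $f(H)\leq 4k-2$ for all others. Axenovich and Martin \cite{AM} then determined $f(H)$ for every $H$, and $\Arrow(H)$ for all but two graphs $H$. Related questions have been studied for edge-colorings \cite{AS} and for proper vertex-colorings \cite{KS}, but we know of no other proof of the classification.

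The proof in \cite{AM} first reduces to graphs $H$ whose degrees form an interval and satisfy $\Delta(H)-\delta(H)\leq 3$. It then analyzes regular hosts on $k+2$ and $k+3$ vertices, nearly regular hosts, and the graphs $H$ of maximum degree $1$, $2$ and $3$, several of them individually. We divide the problem by connectivity instead. In the main case we obtain the sharp bound $\Delta(H)-\delta(H)\leq 2$ directly. Of the steps just listed, only the one for regular hosts on $k+2$ vertices remains.

\section{Main Result}

We write $K_n$, $S_n$, $P_n$ and $C_n$ for the complete graph, star, path and cycle of order $n$, and $M_\ell$ for the union of $\ell$ disjoint edges. The symbols $\approx$, $+$ and $\overline{G}$ denote isomorphism, disjoint union and complement. A graph is \emph{trivial} if it is complete or edgeless. A vertex is \emph{dominating} if it is adjacent to all others.

Let $P$ be the Petersen graph and $\Theta$ the Hoffman--Singleton graph. Removing two nonadjacent vertices from $P$, $\Theta$ or $M_\ell$, $\ell\geq3$, leaves a graph called $P'$, $\Theta'$ or $M'_\ell$. The choice of the pair does not matter; see Theorem \ref{moore}(3). Put $\Lambda=P_3+K_1$. We keep the names used in \cite{AM} for the following classes.

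\begin{itemize}
\item $\mathcal{F}_\infty$ consists of the complete graphs, the stars, $\Lambda$, and their complements.
\item $\mathcal{C}$ consists of the connected graphs of order at least $3$.
\item Call a $3$-coloring \emph{closed} if, once the monochromatic edges are erased, every component that meets all three colors is complete tripartite. The class $\mathcal{P}_3$ consists of the graphs of order at least $4$ with no closed $3$-coloring.
\item $\mathcal{L}=\{G(m):m\geq1\}$. The vertices of $G(m)$ are $v(i,j)$ for $i\in\mathbb{Z}_7$ and $1\leq j\leq m$. Its edges are $v(i,j)v(i+3,j)$, and $v(i,j)v(i+1,j')$ for $j\neq j'$.
\item $\mathcal{T}$ consists of the graphs $T$ formed from a nontrivial vertex-transitive graph $X$ by adding at most one vertex, which is isolated or dominating. We put $T'=T-w$ for any $w\in V(X)$, and $\mathcal{T}'=\{T':T\in\mathcal{T}\}$.
\end{itemize}

The relations $G\arrows H$ and $\overline{G}\arrows\overline{H}$ are equivalent, so it is enough to treat one graph from each complementary pair.

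\begin{theorem}[Main Theorem, Axenovich and Martin \cite{AM}]\label{main}
~
\begin{enumerate}
\item[(1)] $\Arrow(\Lambda)\supseteq\mathcal{L}$, and
\[
\Arrow(K_k)=\begin{cases}\mathcal{C},&k=2,\\ \{K_n:n>k\},&k\geq3,\end{cases}
\qquad
\Arrow(S_k)=\begin{cases}\mathcal{P}_3,&k=3,\\ \{S_n:n>k\},&k\geq4.\end{cases}
\]
\item[(2)] $\Arrow(P')=\{P\}$, $\Arrow(\Theta')=\{\Theta\}$, and $\Arrow(M'_\ell)=\{M_\ell,M_{\ell-1}+K_1\}$ for $\ell\geq3$.
\item[(3)] If $T\in\mathcal{T}$ and neither $T'$ nor its complement is covered by (1) or (2), then $\Arrow(T')=\{T\}$.
\item[(4)] If $H,\overline{H}\notin\mathcal{F}_\infty\cup\{P',\Theta'\}\cup\mathcal{T}'$, then $\Arrow(H)=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $H\notin\mathcal{F}_\infty$ have $k$ vertices. If $H$ or $\overline H$ is $P'$, $\Theta'$ or some $M'_\ell$, then $f(H)=k+2$. For the other members of $\mathcal{T}'$ we have $f(H)=k+1$, and in all remaining cases $f(H)=k$.
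\end{corollary}

\begin{remark}
As printed in \cite{AM}, item (3) excludes only $M'_\ell$. The graphs $\overline{M'_\ell}$, $P_3$, $\overline{P_3}$, $\Lambda$ and $\overline\Lambda$ also lie in $\mathcal{T}'$, and items (1) and (2) show that they must be excluded too. We have made this explicit.
\end{remark}

Section \ref{Defs} states the lemmas, Section \ref{Proof} deduces Theorem \ref{main}, and Section \ref{LemmaProofs} proves the lemmas.

The new ingredients are Lemma \ref{replace} and the proofs of Lemmas \ref{bounded}, \ref{regular} and \ref{disconnected}. From \cite{AM} we take the observation (D) below, the comparison of the extreme degrees of $G$ and $H$, and the coloring that opens the proof of Lemma \ref{regular}. The proofs of Lemmas \ref{petersen}, \ref{one} and \ref{small} are condensed forms of arguments in \cite{AM}. Lemma \ref{lambda} is due to Axenovich \cite{A} and is quoted without proof in \cite{AM}. We verify it in Section \ref{LambdaProof}, which a reader willing to quote it may skip.

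\section{Definitions, Lemmas and supplementary results}\label{Defs}

Throughout,
\[
|V(H)|=k,\quad |V(G)|=n=k+r,\quad e=e(H),\quad \Delta=\Delta(H),\quad \delta=\delta(H),
\]
where $r\geq1$ and $e(\cdot)$ counts edges. We identify a set $U\subseteq V(G)$ with the subgraph it induces, and write $U+v$ and $U-v$ for adding and removing a vertex. Adjacency is written $u\sim v$. A \emph{copy} is a set that induces $H$. When we describe a coloring by naming some classes, all other classes are singletons.

Suppose that $G\arrows H$. If $|U|=k-1$, the coloring with class $V(G)\setminus U$ yields a copy $U+w$. We say that $w$ \emph{completes} $U$. This proves the following statement, which is the Deck Lemma of \cite{AM}.

\begin{itemize}
\item[(D)] Every set of at most $k-1$ vertices lies in a copy. A vertex completing a $(k-1)$-set $U$ has $e-e(U)$ neighbors in $U$. In particular, $e-\Delta\leq e(U)\leq e-\delta$.
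\end{itemize}

By a \emph{Moore graph} we mean a regular triangle-free graph in which any two nonadjacent vertices have exactly one common neighbor. We quote three facts, all of which are also used in \cite{AM}.

\begin{theorem}\label{moore}
~
\begin{enumerate}
\item[(1)] {\rm(Hoffman and Singleton \cite{HS})} A Moore graph of degree at least $3$ is $P$ or $\Theta$, or has degree $57$.
\item[(2)] {\rm(Higman; see \cite[Section 3.7]{C})} No Moore graph of degree $57$ is vertex-transitive.
\item[(3)] {\rm(See \cite{BCN})} The automorphism groups of $P$ and $\Theta$ are transitive on nonadjacent pairs of vertices.
\end{enumerate}
\end{theorem}

In Lemmas \ref{replace}--\ref{disconnected} we assume that $G\arrows H$. The first is our main tool.

\begin{lemma}[Replacement lemma]\label{replace}
Let $x$ have degree $\Delta$ in a copy $S$, let $v\notin S$, and put $K=S-x+v$. Then $v$ is a vertex of maximum degree in $K$. If that degree is at most $\Delta-2$, then $K$ is regular and $e(K-p)=e-\Delta$ for every $p\in K$.
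\end{lemma}

The next three lemmas handle the main case.

\begin{lemma}\label{bounded}
If $H$ and $\overline H$ are connected, then $\Delta(G)=\Delta$ and $\delta(G)=\delta+r$.
\end{lemma}

\begin{lemma}\label{regular}
If $H$ and $\overline H$ are connected and $r\geq2$, then $r=2$ and $G$ is $(\delta+2)$-regular.
\end{lemma}

\begin{lemma}\label{petersen}
If $H$ and $\overline H$ are connected and $r\geq2$, then, up to complementation, $(G,H)$ is $(P,P')$ or $(\Theta,\Theta')$.
\end{lemma}

The remaining lemmas cover disconnected graphs, hosts with one extra vertex, and the small graphs in $\mathcal F_\infty$.

\begin{lemma}\label{disconnected}
If $H\not\approx\Lambda$ is disconnected, $k\geq4$ and $r\geq2$, then $(G,H)$ is $(\overline{K_n},\overline{K_k})$, $(\overline{S_n},\overline{S_k})$ or $(M_\ell,M'_\ell)$ with $\ell\geq3$.
\end{lemma}

\begin{lemma}\label{one}
~
\begin{enumerate}
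\item[(1)] Let $r=1$. Then $G\arrows H$ if and only if $G$ is formed from a vertex-transitive graph $X$ by adding at most one isolated or dominating vertex, and $H\approx G-w$ for $w\in V(X)$.
\item[(2)] Each $T\in\mathcal{T}$ is determined by $T'$. None of $P'$, $\Theta'$, $K_k$, $S_k$, where $k\geq4$, lies in $\mathcal{T}'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{small}
$\Arrow(K_2)=\mathcal{C}$, $\Arrow(K_3)=\{K_n:n>3\}$ and $\Arrow(S_3)=\mathcal{P}_3$.
\end{lemma}

\begin{lemma}\label{lambda}
$G(m)\arrows\Lambda$ for all $m\geq1$.
\end{lemma}

\section{Proof of the Main Theorem}\label{Proof}

By Lemmas \ref{small} and \ref{lambda} we may assume that $k\geq4$ and $H\notin\{\Lambda,\overline\Lambda\}$. We claim that, up to complementation, the pairs with $G\arrows H$ and $n>k$ are exactly those of the forms
\[
(K_n,K_k),\quad (S_n,S_k),\quad (T,T')\text{ with }T\in\mathcal{T},\quad (M_\ell,M'_\ell),\quad (P,P'),\quad (\Theta,\Theta').
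\]
For $r=1$ this is Lemma \ref{one}(1), where a trivial $X$ gives one of the first two forms. For $r\geq2$, Lemmas \ref{petersen} and \ref{disconnected} show that there are no other pairs.

Conversely, $K_n\arrows K_k$ is clear, and $S_n\arrows S_k$ because the center can represent its color. Let $G$ be $M_\ell$, $P$ or $\Theta$. In an $(n-2)$-coloring, the classes that are not singletons are one triple or two pairs. Since $G$ contains neither $K_3$ nor $C_4$, there is a nonedge inside the triple or between the two pairs. Deleting its ends leaves a rainbow $M'_\ell$, $P'$ or $\Theta'$. This proves the claim.

It remains to see when two pairs have the same second member. The graphs $K_k$, $S_k$, $M'_\ell$, $P'$, $\Theta'$ and their complements have distinct degree sequences. The class $\mathcal T'$ is closed under complementation. By Lemma \ref{one}(2), the only coincidence, up to complementation, is therefore $M'_\ell\approx T'$ for $T=M_{\ell-1}+K_1$. Theorem \ref{main} follows. \qed

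\section{Proofs of Lemmas}\label{LemmaProofs}

\subsection{Proof of Lemma \ref{replace}}

For every $p\in K$, (D) gives $e(K-p)\geq e-\Delta=e(K-v)$. Hence $v$ has maximum degree in $K$. Suppose that this degree is at most $\Delta-2$, and let $w$ complete $K-p$. In the copy $K-p+w$, only $w$ can have degree $\Delta$. Thus $e(K-p)=e-\Delta$ for every $p$, and $K$ is regular. \qed

\subsection{Proof of Lemma \ref{bounded}}

Note that $H$ has no isolated or dominating vertex. It is enough to show that no vertex of $G$ has $k-1$ or more nonneighbors. Indeed, each vertex then lies in a copy with all its nonneighbors, so $n-1-\delta(G)=k-1-\delta$. The same statement for the complements reads $\Delta(G)=\Delta$.

Suppose that $v$ has $k-1$ nonneighbors, and let $w$ complete them to a copy $S$. Then $w\neq v$, so $v\notin S$, and $v$ has no neighbor in $S-w$. Let $x$ have degree $\Delta$ in $S$. By Lemma \ref{replace}, $K=S-x+v$ has maximum degree at most $1$, attained at $v$. Since $S$ is connected and is not a star, $S-x$ has an edge $pq$ with $p\sim x$. Hence $vw$ is another edge of $K$, and the only neighbor of $w$ in $S$ is $x$.

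Consider $U=S-w-p+v$. It is missing exactly the edges $wx$, $px$ and $pq$ of $S$, and $v$ is isolated in it. So a vertex completing $U$ has degree $3$. In $S$ only $x$ can have degree more than $2$. Therefore $\Delta=3$ and $U\approx S-x$.

By Lemma \ref{replace}, $K$ is now $1$-regular, so $S-x=K-v$ has exactly one isolated vertex. In $U$ that vertex is $v$. Thus $q$ has a neighbor in $U$, which must be $x$. Then $\{x,w,p,q\}$ is a component of $S$, hence all of $S$, and $x$ is dominating. This is a contradiction. \qed

\subsection{Proof of Lemma \ref{regular}}

By Lemma \ref{bounded}, $\delta+2\leq\delta+r=\delta(G)\leq\Delta(G)=\Delta$. So it suffices to prove that $\Delta\leq\delta+2$. Lemma \ref{bounded} also gives the following.
\begin{itemize}
\item[($*$)] A vertex of degree $\Delta$ in a copy has no neighbor outside that copy. A vertex of degree $\delta$ in a copy is adjacent to every vertex outside it.
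\end{itemize}

Suppose that $\Delta\geq\delta+3$. Let $x$ and $z$ have degrees $\Delta$ and $\delta$ in a copy $S$. The coloring with classes $\{x,z\}$ and $V(G)\setminus S$ gives a vertex $v\notin S$ such that $S-z+v$ or $S-x+v$ is a copy. Complementation exchanges the roles of $x$ and $z$, so we may assume that $S-z+v$ is a copy. In it, $v$ has degree $\delta$. By ($*$), $v\sim z$, $v\not\sim x$, and every vertex outside $S+v$ is adjacent to both $z$ and $v$.

Thus $v$ has degree $\delta+1\leq\Delta-2$ in $K=S-x+v$, and $K$ is $(\delta+1)$-regular by Lemma \ref{replace}. In particular, $z$ has $\delta$ neighbors in $K-v=S-x$, so $z\not\sim x$.

Choose a neighbor $p\in K$ of $x$, and let $u$ complete $K-p$. By Lemma \ref{replace}, $u$ has $\Delta$ neighbors in $K-p$. So $u$ is neither $p$ nor $x$, and $u\notin S+v$. Since $\Delta(G)=\Delta$, these are all the neighbors of $u$, and they include $z$ and $v$. Hence the set
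\[
U=S-x-z+u=K-v-z+u
\]
has $e-\Delta-\delta+(\Delta-2)=e-\delta-2$ edges.

Let $w$ complete $U$, so that $w$ has $\delta+2$ neighbors in $U$. The vertices $x$, $z$, $v$ have $\Delta$, $\delta+1$, $\delta+1$ neighbors in $U$, respectively. So $w\notin S+v$, and $w$ is also adjacent to $z$ and $v$. This forces $\Delta\geq\delta+4$. But then no vertex has degree $\Delta$ in the copy $U+w$: the vertices $u$ and $w$ have neighbors outside it, and the others lie in $K$ and so have degree at most $(\delta+1)+2$. This is a contradiction. \qed

\subsection{Proof of Lemma \ref{petersen}}

By Lemma \ref{regular}, $n=k+2$ and $G$ is regular of degree $d=\delta+2\geq3$. Call a pair $xy$ \emph{good} if $G-x-y$ is a copy. Deleting a pair removes $2d-1$ edges if it is adjacent and $2d$ edges otherwise. Passing to complements if necessary, we may therefore assume that all good pairs are nonedges. Each good pair has a common neighbor, because $\delta=d-2$.

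Colorings with one triple or two pairs as classes show that every triple contains a good pair, and that a good pair joins any two disjoint pairs. Hence $G$ contains neither $K_3$ nor $C_4$. Suppose that a nonedge $xy$ is not good, and take $a\sim x$. The triple $\{x,a,y\}$ shows that $ay$ is good, so $a$ and $y$ have a common neighbor $b$. Then no good pair joins $\{x,b\}$ to $\{a,y\}$, a contradiction. So every nonedge is good, and $G$ is a Moore graph.

By Theorem \ref{moore} it remains to show that $G$ is vertex-transitive. Given a vertex $z$, choose two neighbors $x,y$. In $G-x-y$, the vertex $z$ is the only one of degree $d-2$, and the vertices of degree $d-1$ form the two sets $N(x)-z$ and $N(y)-z$. By the Moore property, two of these vertices lie in the same set exactly when their distance in $G-x-y$ exceeds $2$. Thus $G-x-y$ determines $z$ and the unordered pair $\{N(x),N(y)\}$. For any other such choice $z',x',y'$, an isomorphism $G-x-y\to G-x'-y'$ therefore extends to an automorphism of $G$ taking $z$ to $z'$. \qed

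\subsection{Proof of Lemma \ref{disconnected}}

Let $m$ be the largest order of a component of $H$.

\case{1} $m\leq k-2$.

By (D), $G$ has no connected set of $m+1$ vertices. If $m=1$, both graphs are edgeless, so let $m\geq2$. Let $G$ and $H$ have $g$ and $h$ components of order $m$. Every such component of a copy is a whole component of $G$.

Choose a pair of vertices in each of $\min\{g,r\}$ of the $g$ components. Some $k$-coloring makes each chosen pair monochromatic, and a rainbow copy contains none of these components. So $1\leq h\leq g-\min\{g,r\}$, which gives $g\geq h+r$. No copy contains $h+1$ of the $g$ components, so $(h+1)m\geq k$ by (D). Therefore
\[
k+r=n\geq gm\geq(h+1)m+(r-1)m\geq k+2(r-1)\geq k+r.
\]
Equality holds throughout, so $m=r=2$, $n=2g$ and $h=g-2$. That is, $(G,H)=(M_g,M'_g)$.

\case{2} $H=B+K_1$, where $B$ is connected.

By (D), every $(k-1)$-set without isolated vertices induces $B$, and so is connected.

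We first show that the isolated vertex $z$ of any copy $S$ is isolated in $G$. Suppose that $u\sim z$. Use one color on $z$, one on $N(z)$, and $k-2$ on the other vertices. Then $z$ is a leaf of a rainbow copy, so $S$ has a leaf $p$. As $H\not\approx\Lambda$, it follows that $k\geq5$. The set $C=S-z-p$ is connected and has $e-1$ edges and at least three vertices. Put $Q=C+u+z$.

If $u$ had no neighbor in $C$, deleting a non-cutvertex of $C$ from $Q$ would leave a disconnected $(k-1)$-set without isolated vertices. Also, $e(C+u)\leq e$. So $u$ has exactly one neighbor $w$ in $C$. The set $Q-w$ is disconnected, so it has an isolated vertex $y\in C$. This $y$ is a leaf of $Q$ attached to $w$. Since $|C|\geq3$, the vertex $w$ has degree at least $3$ in $Q$. Thus $Q-y$ has fewer leaves than $Q$, while $Q-z$ has as many as $Q$. But both sets are connected, so both induce $B$, a contradiction.

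Hence every copy contains exactly one isolated vertex of $G$. Any two vertices lie in a copy, so $G$ has just one isolated vertex $z$, and every $(k-1)$-set in $G-z$ induces $B$.

We finish with a special case of a theorem in \cite{AEH,B}, proved directly. If the vertex-deleted subgraphs of a graph of order $t\geq3$ all have $s$ edges, then the graph is regular and has $ts/(t-2)$ edges. Applying this twice shows that all $k$-sets and all $(k+1)$-sets in $G-z$ are regular. A regular graph that stays regular when a vertex is deleted is trivial. Since $n-1\geq k+1$ and $B$ has an edge, $G-z$ is complete. So $(G,H)=(\overline{S_n},\overline{S_k})$. \qed

\subsection{Proof of Lemma \ref{one}}

(1) A $k$-coloring has one class of size two and otherwise singletons. So $G\arrows H$ if and only if there is a vertex $v$ such that $G-a\approx H$ for all $a\neq v$. The graphs described in the lemma have this property.

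Conversely, assume the property. All vertices other than $v$ have degree $d=e(G)-e$. We use the fact that, in a regular graph $X$, an isomorphism $X-a\to X-b$ extends to an automorphism taking $a$ to $b$. This holds because the neighbors of the deleted vertex can be recognized by their degrees.

If $v$ is isolated or dominating, then $X=G-v$ is regular and its vertex-deleted subgraphs are isomorphic. So $X$ is vertex-transitive.

Otherwise, $v$ has a neighbor $a$ and a nonneighbor $b$. Deleting $w\neq v$ lowers the sum of the squared degrees by $d^2+\sum_{u\sim w}(2\deg(u)-1)$. Comparing $w=a$ with $w=b$ gives $\deg(v)=d$. So $G$ is regular, and all vertices other than $v$ lie in one orbit. An automorphism taking $a$ to $b$ moves $v$, so $G$ itself is vertex-transitive.

\medskip
(2) Let $X$ be the nontrivial vertex-transitive graph defining $T$, and let $d$ be its degree. The degrees occurring in $X-w$ are exactly $d-1$ and $d$, and the first occurs $d$ times. So $X-w$ has at most one isolated vertex. Adding an isolated vertex creates a third degree or a second isolated vertex. The same statements hold for dominating vertices, and $T'$ cannot have vertices of both kinds.

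Thus $T'$ shows whether a vertex was added to $X$, and of which kind. It therefore determines $X-w$, and we recover $X$ by joining $w$ to the vertices of smaller degree.

Finally, $T'$ has two degrees that differ by $1$, unlike $K_k$ and $S_k$ for $k\geq4$. If $T'$ has three distinct degrees, then it has an isolated or dominating vertex. This excludes $P'$ and $\Theta'$, whose degrees are $1,2,3$ and $5,6,7$. \qed

\subsection{Proof of Lemma \ref{small}}

The relation $G\arrows K_2$ says that an edge crosses every bipartition, which means that $G$ is connected. The statement for $K_3$ follows from (D).

For $S_3=P_3$ we show that a $3$-coloring has no rainbow copy exactly when it is closed. A closed coloring clearly has none. Suppose that there is none, and erase the monochromatic edges. A component meeting all three colors has a rainbow path on three vertices, and every such path spans a triangle. Extend one such triangle to a maximal complete tripartite subgraph $Q$. If a vertex outside $Q$, say of color $1$, has a neighbor in $Q$, say of color $2$, then it is adjacent to all vertices of color $3$ in $Q$, and hence to all those of color $2$. This contradicts maximality, so $Q$ is the whole component. \qed

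\subsection{Proof of Lemma \ref{lambda}}\label{LambdaProof}

Place $v(i,j)$ in \emph{layer} $j$ and \emph{column} $2i\in\mathbb{Z}_7$. Each layer is then the cycle on the columns $0,1,\ldots,6$ in this order. Vertices in different layers are adjacent exactly when their columns differ by $\pm2$. Rotations and reflections of the columns are automorphisms.

Suppose that a coloring $c$ with colors $\cA,\cB,\cC,\cD$ has no rainbow copy of $\Lambda$. We name the vertices of the layer under discussion by their columns, and write $ijl$ for $\{i,j,l\}$.

\case{1} Some layer has four colors.

We may assume that $\cD$ occurs on it only at $0$. Each of
\[
124,\ 125,\ 136,\ 146,\ 234,\ 256,\ 345,\ 356
\]
forms a copy with $0$, so none is rainbow. Up to renaming the colors, there are two possibilities.

Let $c(1)=\cA$ and $c(6)=\cB$. By $136$, $146$ and symmetry, we may assume that $c(2)=\cC$. Then $124$ and $234$ give $c(4)=c(3)=\cA$, and $125$, $256$, $356$ leave no color for $5$.

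Let $c(1)=c(6)=\cA$. By $124$, $125$, $356$ and symmetry, we may assume that both $\cB$ and $\cC$ occur on $234$. Then $\cA$ does not, and by $124$ we may take $c(2)=c(4)=\cB$ and $c(3)=\cC$. Now $125$, $345$, $356$ leave no color for $5$.

\case{2} Some layer has exactly three colors, say $\cA,\cB,\cC$.

Let $0',\ldots,6'$ be another layer with, after rotation, $c(0')=\cD$. Each of
\[
016,\ 023,\ 025,\ 045,\ 124,\ 126,\ 145,\ 156,\ 236,\ 356
\]
forms a copy with $0'$, so none is rainbow.

Let $c(1)=\cA$ and $c(6)=\cB$. Then $\cC$ avoids $0,2,5$, so by symmetry $c(3)=\cC$. The triples $236$, $356$, $023$ give $c(2)=c(5)=c(0)=\cB$.

Let $c(1)=c(6)=\cA$, and suppose first that both $\cB$ and $\cC$ occur on $\{2,3,4,5\}$. By $124$, $145$, $236$, $356$, they occupy one of the pairs $\{2,5\}$, $\{3,4\}$, and the other pair has color $\cA$. By $023$, $025$, $045$, they occupy $\{3,4\}$ and $c(0)=\cA$. If instead $\cB$, say, occurs on the layer only at $0$, the same three triples force $2,3,4,5$ to have color $\cC$.

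This leaves the three patterns below. In each row, the four triples form copies with $u$ and carry the three colors other than the one indicated. So $u$ completes a rainbow copy whatever its color.
\[
\begin{array}{c|c|cccc}
c(0)\cdots c(6)&u&\cA&\cB&\cC&\cD\\ \hline
\cB\,\cA\,\cB\,\cC\,{*}\,\cB\,\cB&6'&350'&130'&160'&013\\
\cA\,\cA\,\cA\,\cB\,\cC\,\cA\,\cA&2'&340'&040'&230'&134\\
\cB\,\cA\,\cC\,\cC\,\cC\,\cC\,\cA&2'&040'&120'&010'&013
\end{array}
\]

\case{3} Every layer has at most two colors.

Four vertices from distinct layers in columns $0,1,2,4$ form a copy, so not all layers are monochromatic. We claim that if a layer has exactly two colors and $u,w$ have the other two, then the columns of $u$ and $w$ differ by $\pm3$. Otherwise, up to symmetry, $u$ and $w$ appear in the table below. Each walk visits the whole layer, so some two consecutive vertices on it have different colors. Any two consecutive vertices form a copy with $u$ and $w$, a contradiction.
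\[
\begin{array}{c|c|c}
\text{columns of }u,w&\text{walk if }u\not\sim w&\text{walk if }u\sim w\\ \hline
0,0&4,2,6,2,0,5,1,5,3&\text{does not occur}\\
3,4&4,5,1,0,6,2,3&1,3,5,0,2,4,6\\
6,1&4,5,6,0,1,2,3&1,5,3,0,4,2,6
\end{array}
\]

In particular, a color missing from a two-colored layer occupies at most two columns. Take a layer colored with $\cA$ and $\cB$, where $\cA$ occurs at least four times. Then $\cA$ occurs on every two-colored layer, and neither $\cC$ nor $\cD$ fills a layer. So there are also layers with color sets $\{\cA,\cC\}$ and $\{\cA,\cD\}$. By the claim, three vertices colored $\cB,\cC,\cD$ have columns differing pairwise by $\pm3$. This is impossible in $\mathbb{Z}_7$. \qed

\section{Concluding remarks}

\noindent\textbf{The graph $\Lambda$.}
In the proofs of Lemmas \ref{replace}--\ref{disconnected}, the hypothesis $H\not\approx\Lambda$ is used once, to ensure that $|C|\geq3$ in Case 2 of Lemma \ref{disconnected}. We do not address the problem, posed in \cite{AM}, of determining all of $\Arrow(\Lambda)$.

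\end{document}
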